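\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
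\setcounter{section}{-1}

\title{On the root system of a contragredient Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the root bases and the set of roots of a contragredient Lie superalgebra with no integrality conditions on its Cartan matrices. The known results for Kac-Moody superalgebras are a special case. The proofs use no classification of superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the root systems of contragredient Lie superalgebras which need not be Kac-Moody.

A {\em Cartan datum} consists of a complex matrix $A=(a_{xy})_{x,y\in X}$, with $X$ finite, and a parity function $p:X\to\ZZ_2$. It defines a contragredient Lie superalgebra $\fg$ with a Cartan subalgebra $\fh$, a root system $\Delta$ and a root lattice $Q$. An index $x$ is {\em reflectable} if either $a_{xx}=0$ and $p(x)=\bar1$, or $a_{xx}\neq0$ and for every $y\neq x$
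\begin{equation}\label{integral}
2a_{xy}/a_{xx}\in\ZZ_{\le0}\ \text{ if }p(x)=\bar0,\qquad
a_{xy}/a_{xx}\in\ZZ_{\le0}\ \text{ if }p(x)=\bar1 .
\end{equation}
Each reflectable index gives a {\em reflexion}, which produces a new Cartan datum. The superalgebra $\fg$ is Kac-Moody if all data obtained by reflexions satisfy two conditions:
\begin{itemize}
\item[(Z)] $a_{xy}=0\ \Longrightarrow\ a_{yx}=0$;
\item[(R)] every index is reflectable.
\end{itemize}

Condition (Z) is mild; for instance, it holds if $A$ is symmetrizable. Condition (R) is very restrictive. In the presence of an isotropic root it leaves only the finite-dimensional and affine superalgebras and one family of rank three \cite{vdL}, \cite{Hoyt}, \cite{S}. Using this list and the work of Serganova \cite{S}, Gorelik and Kerbis \cite{GK} carried the main results of \cite{Kbook}, Chapter~5, over to Kac-Moody superalgebras. Our aim is to remove condition (R).

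\subsection{Skeleton and spine}\label{setting}
We follow the language of \cite{GHS}. The original datum is a vertex $v$ of the {\em skeleton} $\Sk(v)$, a connected graph whose edges are the reflexions. The {\em spine} $\Sp(v)$ is the part reachable from $v$ by {\em isotropic} reflexions, that is, those with $a_{xx}=0$. We write $\Sigma_u$ for the set of simple roots at a vertex $u$, and put $Q_u^+:=\NN\Sigma_u$, $\Delta_u^+:=\Delta\cap Q_u^+$. The component $\Sk(v)$ is called
\begin{itemize}
\item {\em admissible} if at each vertex (Z) holds for all reflectable $x$;
\item {\em regular} if at each vertex (Z) holds for all $x$;
\item {\em indecomposable} if at each vertex the oriented graph with an arrow $x\to y$ for each $a_{xy}\ne0$ is strongly connected.
\end{itemize}
A regular component is indecomposable as soon as the Dynkin diagram at $v$ is connected. {\em Unless stated otherwise, $|X|\ge2$ and $\Sk(v)$ is indecomposable and admissible.}

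\subsection{Root bases}
A {\em root basis} is a linearly independent set $\Sigma'\subset\Delta$ such that $\Delta\subset\NN\Sigma'\cup(-\NN\Sigma')$.

\begin{thm}\label{thmA}
\begin{enumerate}
\item The set of root bases is $\{\Sigma_u\}_{u\in\Sk(v)}$ if $\dim\fg<\infty$, and is $\{\Sigma_u\}_{u\in\Sk(v)}\coprod\{-\Sigma_u\}_{u\in\Sk(v)}$ otherwise.
\item Let $\phi:Q\to\RR$ be an additive function with no zeros on $\Delta$. The set $\{\xi\in\Delta\mid\phi(\xi)>0\}$ is of the form $\Delta_u^+$ or $-\Delta_u^+$ if and only if for each $c$ only finitely many roots satisfy $|\phi(\xi)|\le c$.
\end{enumerate}
\end{thm}

Part (i) is due to Kac for Kac-Moody algebras (\cite{Kbook}, Proposition~5.9). For Kac-Moody superalgebras it is contained in \cite{GK}, Theorem~0.4.2, a version of \cite{S}, Theorem~8.3. These proofs rely on the Weyl group, which in our setting may be trivial.

\subsection{The set of roots}
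A root is {\em essentially simple} if it lies in $\Sigma_u$ for some $u\in\Sp(v)$. Let $\cI$ be the set of isotropic essentially simple roots, and let $\cE$ be the set of all other essentially simple roots. Put
\[
P:=\bigcap_{u\in\Sp(v)}Q_u^+,\qquad
P^\circ:=\bigcap_{u\in\Sp(v)}\ \sum_{\alpha\in\Sigma_u}\ZZ_{>0}\alpha,\qquad
Q^\circ:=\bigcap_{u\in\Sk(v)}\ \sum_{\alpha\in\Sigma_u}\ZZ_{>0}\alpha .
\]
We call $\mu\in Q$ {\em antidominant} if $\pr{\mu}{\eta^\vee}\le0$ for every reflectable $\eta\in\cE$. For $S\subset\Sigma_u$ put $\Delta_S:=\Delta\cap\ZZ S$. This is the root system of the Cartan datum at $u$ restricted to $S$.

\begin{thm}\label{thmB}
Assume that $\Sk(v)$ is regular.
\begin{enumerate}
\item Every antidominant element of $P^\circ$ is a root.
\item One has
\[
\Delta=Q^\circ\ \coprod\ (-Q^\circ)\ \coprod\ \bigcup_{u\in\Sk(v)}\ \bigcup_{\substack{S\subsetneq\Sigma_u\\ S\text{ connected}}}\Delta_S .
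\]
\end{enumerate}
\end{thm}

The restricted data are again regular, and the root systems of rank one are known. So (ii) determines $\Delta$ by induction on the rank. This covers every symmetrizable Cartan datum, with arbitrary complex entries and arbitrary parity. It also covers every contragredient Lie algebra whose matrix satisfies (Z). For Lie algebras, (i) says that $\sum m_y\alpha_y$ is a root whenever all $m_y$ are positive integers and $\sum_y a_{xy}m_y/a_{xx}\le0$ for each reflectable $x$.

The theorem extends Kac's description of imaginary roots (\cite{Kbook}, Lemma~5.3 and Theorem~5.4) and its version for Kac-Moody superalgebras (\cite{GK}, 0.4.4); see Corollary~\ref{corKM}. For Borcherds algebras a description of this kind is also known (\cite{Bo}; \cite{Kbook}, 11.13). The induction on the rank cannot be replaced by a condition on supports, see~\ref{exLevi}.

\subsection{The cone of the spine}
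The main obstacle in Theorem~\ref{thmB} is that $(\ad e_\alpha)^2=0$ for isotropic $\alpha$, so a root cannot be enlarged one simple root at a time. We overcome it by describing the monoid $P$. Write $C(Y)$ for the real convex cone generated by $Y$. {\em Triangles} are certain sums of three elements of $\cI$, see Definition~\ref{deftri}.

\begin{thm}\label{thmC}
\begin{enumerate}
\item The monoid $P$ is generated by $\cE$ and the triangles, and $2P\subset\NN\cE$. In the regular case all these generators are roots.
\item The cone $\bigcap_{u\in\Sp(v)}C(\Sigma_u)$ is the closure of $C(\cE)$.
\item A root lies in $\cI$ if and only if it lies outside $C(\cE)\cup(-C(\cE))$.
\end{enumerate}
\end{thm}

In the notation of \cite{GK} one has $C(\cE)=C(\pi_S)$. For Kac-Moody superalgebras, (ii) and (iii) are contained in \cite{GK}, Theorem~0.4.3; see also \cite{S}, Lemma~3.10, for finite spines. In general the closure in (ii) is needed, see~\ref{exwild}.

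\subsection{Related ideas}
The last step in the proof of Theorem~\ref{thmA} is the usual induction by reflexions, as in \cite{GK}, Section~2, and \cite{GHS2}. The proof of Theorem~\ref{thmB} follows Kac's plan of enlarging a root towards a given vector until this becomes impossible. The order on $\cI$ used in Section~\ref{sectspine} imitates the inclusion of half-spaces in a cube complex \cite{Sa}, and triangles play the role of the odd cycles of matching theory \cite{E}. We use no results from these two theories. Descriptions by lattice points of the weights of non-integrable modules over Kac-Moody algebras were given in \cite{DK}.

\subsection{A remaining case}
Theorem~\ref{thmA} and, apart from the last sentence of (i), Theorem~\ref{thmC} hold for all indecomposable admissible components. Theorem~\ref{thmB} is proved only for regular ones. We do not know whether $Q^\circ\subset\Delta$ for an indecomposable admissible component which is not regular. The inclusion can fail if the diagram is connected but not strongly connected, see~\ref{exweak}.

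\subsection{Content of the paper}
Section~1 collects standard facts. In Section~2 we prove Theorem~\ref{thmA}. In Section~3 we study the spine and prove Theorem~\ref{thmC}, except for the fact that triangles are roots. That fact is proved in Section~4, which deals with root strings. In Section~5 we prove Theorem~\ref{thmB}. Section~6 contains examples.

The ground field is $\mathbb C$, and $\NN=\ZZ_{\ge0}$.

\section{Preliminaries}

\subsection{Reflexions}\label{refl}
The facts in this subsection are proved in \cite{GHS} and summarized in \cite{GK}, Section~1.

\subsubsection{}
For each $u\in\Sk(v)$, $\fg$ is the contragredient superalgebra of the Cartan datum at $u$, with the triangular decomposition $\fg=\fn_u^-\oplus\fh\oplus\fn_u^+$. The set $\Sigma_u$ is a basis of $Q$ and determines $u$. The reflexion at a reflectable $\alpha\in\Sigma_u$ leads to a vertex $r_\alpha u$. It changes $\Delta_u^+$ only by replacing the multiples of $\alpha$ by their negatives, and it changes only the $\alpha$-coordinate of a vector.

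We write $e_\alpha,f_\alpha$ for basis vectors of $\fg_{\pm\alpha}$. The support of $\nu$ in the basis $\Sigma_u$ is $\supp_u\nu$, and $\htt\nu$ is the sum of the coordinates of $\nu$ in the basis $\Sigma_v$. Distinct $\alpha,\beta\in\Sigma_u$ are {\em adjacent} if $\alpha+\beta\in\Delta$.

\subsubsection{}\label{isorefl}
A simple root $\alpha$ is {\em isotropic} if it is odd and its diagonal entry is zero. Then $[e_\alpha,e_\alpha]=0$, so $2\alpha\notin\Delta$ and $\beta+2\alpha\notin\Delta$ for $\beta\in\Sigma_u$. The reflexion $r_\alpha$ replaces $\alpha$ by $-\alpha$, replaces each $\beta$ adjacent to $\alpha$ by $\beta+\alpha$, and keeps the other simple roots. The new simple roots adjacent to $-\alpha$ are exactly these $\beta+\alpha$.

Any other simple root $\eta$ is even or satisfies $2\eta\in\Delta$. The vectors $e_\eta,f_\eta$ generate $\mathfrak{sl}_2$, $\mathfrak{osp}(1|2)$ or a Heisenberg algebra.

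\subsubsection{}\label{weyl}
Reflexions which are not isotropic do not change the Cartan datum. The Weyl group $W$ is generated by the reflections $s_\eta$ for reflectable $\eta\in\cE$. It preserves $\Delta$ and acts on $\Sk(v)$ with $\Sigma_{wu}=w\Sigma_u$. Every orbit meets $\Sp(v)$.

\subsection{Ideals and subalgebras}

\subsubsection{}\label{ideals}
A vector in $\fn_u^+$ commuting with $f_\alpha$ for all $\alpha\in\Sigma_u$ is zero (\cite{Kbook}, Lemma~1.5), and symmetrically for $\fn_u^-$. So an ideal not contained in $\fh$ contains some $e_\alpha$ or $f_\alpha$, and hence $[e_\alpha,f_\alpha]$. By strong connectedness, such an ideal contains all root spaces.

\subsubsection{}\label{levi}
For $S\subset\Sigma_u$ put $\fg_S:=\fh\oplus\bigoplus_{\xi\in\Delta_S}\fg_\xi$. Up to the size of $\fh$, this is the contragredient superalgebra of the restricted datum. Isotropic reflexions commute with restriction, so a restriction of a regular datum is regular. In the regular case the support of a root is connected (\cite{Kbook}, Lemma~1.6), and \ref{ideals} applies to $\fg_S$ for connected $S$ with $|S|\ge2$.

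\subsubsection{}\label{nonrefl}
Let $\alpha\in\Sigma_u$ correspond to a non-reflectable index $x$. Then there is $y\ne x$ for which either $a_{xx}\neq0$ and \eqref{integral} fails, or $a_{xx}=0\ne a_{xy}$. For the corresponding $\beta\in\Sigma_u$, the vector $e_\beta$ generates an irreducible Verma module over the algebra generated by $e_\alpha,f_\alpha$. Hence $\beta+k\alpha\in\Delta$ for all $k\in\NN$.

\section{Bases of $\Delta$}

\subsection{The ends of $\Delta$}
The next proposition says that $\Delta_v^+$ cannot split into two infinite parts lying far from each other.

\begin{prop}\label{oneend}
Let $\phi:Q\to\RR$ be additive and $c:=\max_{\alpha\in\Sigma_v}|\phi(\alpha)|$. If only finitely many roots satisfy $|\phi(\xi)|\le c$, then one of the two sets $\{\xi\in\Delta_v^+\mid\pm\phi(\xi)>0\}$ is finite.
\end{prop}

\begin{proof}
Choose $N\ge1$ such that $|\phi(\xi)|>c$ for all roots of height at least $N$. For $n\ge N$ let $\fa_n^\pm$ be the sum of the spaces $\fg_\xi$ with $\htt\xi\ge n$ and $\pm\phi(\xi)>0$. Adding a simple root to such a $\xi$, or subtracting one, does not change the sign of $\phi$. Therefore
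\begin{equation}\label{almost}
[e_\alpha,\fa_n^\pm]\subset\fa_n^\pm,\qquad [f_\alpha,\fa_{n+1}^\pm]\subset\fa_n^\pm\qquad(\alpha\in\Sigma_v).
\end{equation}
In particular, $\fa_N^+$ and $\fa_N^-$ are ideals of $\fn_v^+$ with zero intersection, so they commute. Put
\[
J:=\{g\in\fg\mid [g,\fa_n^+]=0\ \text{ for some }n\}.
\]
By \eqref{almost} and the Jacobi identity, $J$ is an ideal of $\fg$. It contains $\fa_N^-$. If $\fa_N^-\neq0$, then $J$ contains all $f_\alpha$ by \ref{ideals}, and the first statement of \ref{ideals} gives $\fa_n^+=0$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
In (ii) the ``only if'' part is clear. For the converse, Proposition~\ref{oneend} allows us to assume, after replacing $\phi$ by $-\phi$ if necessary, that the set $\{\xi\in\Delta_u^+\mid\phi(\xi)<0\}$ is finite for $u=v$. If this set is non-empty, it contains some $\alpha\in\Sigma_u$. The root $\alpha$ is reflectable, since otherwise the set would contain almost all of the roots $\beta+k\alpha$ of \ref{nonrefl}. Passing to $r_\alpha u$ makes the set smaller. So we reach a vertex $u$ with $\phi>0$ on $\Delta_u^+$, which proves (ii).

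A root basis $\Sigma'$ is a basis of $Q$. The sum of the coordinates in this basis satisfies the condition in (ii). Hence $\NN\Sigma'=\pm Q_u^+$ for some $u$, that is, $\Sigma'=\pm\Sigma_u$. If $\Delta$ is finite, the induction above applies to both $\phi$ and $-\phi$. If $\Delta$ is infinite, then $\Sigma_u\neq-\Sigma_{u'}$ because $\Delta_u^+\setminus\Delta_{u'}^+$ is finite. This gives (i). \qed

\begin{cor}
Let $\fg'$ be the contragredient superalgebra of a datum $(A',p')$. If an isomorphism $\fg\to\fg'$ maps $\fh$ onto the Cartan subalgebra of $\fg'$, then $(A',p')$ is obtained from $(A,p)$ by isotropic reflexions, a rescaling of rows and a renumbering of indices.
\end{cor}

\begin{proof}
The simple roots of $\fg'$ give a root basis $\pm\Sigma_u$. It determines the Chevalley generators up to scalars. Now use \ref{weyl}.
\end{proof}

For Kac-Moody superalgebras this is \cite{S}, Theorem~4.14. In the affine case Bar-Sever \cite{BS} has removed the assumption on the Cartan subalgebras.

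\section{Essentially simple roots}\label{sectspine}
In this section and the next, all vertices lie in $\Sp(v)$.

\subsection{The sets $\cI$ and $\cE$}\label{IE}
By \ref{isorefl}, $\cI=-\cI$ and $\cI\cap\cE=\emptyset$. Only the roots in $\cI$ change sign along the spine, so
\begin{equation}\label{partition}
\Delta=\cI\ \coprod\ (\Delta\cap P)\ \coprod\ (\Delta\cap(-P)),\qquad \cE\subset P .
\end{equation}
Note that $\nu\in Q$ lies in $P$ as soon as $2\nu$ does. Put $\cI^+:=\cI\cap\Delta_v^+$.

\begin{lem}\label{chamber}
Let $S\subset\Sigma_u$ and $L:=\ZZ S$. Let $\phi:L\to\RR$ be an additive function which is non-negative on $\cE\cap L$ and on all but finitely many elements of $\cI\cap L\cap\Delta_u^+$. Then for some vertex $u'$ there is $S'\subset\Sigma_{u'}$ with $\ZZ S'=L$ and $\phi\ge0$ on $S'$.
\end{lem}

\begin{proof}
If $\alpha\in S$ and $\phi(\alpha)<0$, then $\alpha$ is isotropic. The reflexion $r_\alpha$ turns $S$ into another basis of $L$ and decreases the number of exceptional elements.
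\end{proof}

\subsection{An order on $\cI$}
For $\xi,\xi'\in\cI$ write $\xi\lessdot\xi'$ if $-\xi$ and $\xi'$ are adjacent elements of some $\Sigma_u$. In this case $\xi'-\xi$ is even and is simple at $r_{\xi'}u$. Hence
\begin{equation}\label{cover}
\xi'-\xi\in\cE,\qquad \fg_{\xi'-\xi}=[\fg_{\xi'},\fg_{-\xi}].
\end{equation}
Let $\le$ be the partial order generated by $\lessdot$. Then $\xi\le\xi'$ is equivalent to $-\xi'\le-\xi$, and it implies $\xi'-\xi\in\NN\cE$. No $\xi$ is larger than both $\zeta$ and $-\zeta$, because $2\xi\notin P$.

\begin{lem}\label{order}
Let $\alpha,\xi,\xi'\in\cI$.
\begin{enumerate}
\item If $\xi\in\Delta_u^+$, then $\zeta\le\xi$ for some isotropic $\zeta\in\Sigma_u$.
\item The $\alpha$-coordinate $\omega_\alpha:Q\to\ZZ$ is the same in all bases $\Sigma_u$ containing $\alpha$.
\item If $\omega_\alpha(\xi)>0$, then $\xi\ge\alpha$ or $\xi>-\alpha$.
\item If $\xi'-\xi\in P$, then $\xi\le\xi'$.
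\end{enumerate}
\end{lem}

\begin{proof}
Take two vertices $u\neq u'$. Some $\theta\in\Sigma_u$ is negative at $u'$. This root is isotropic, and replacing $u$ by $r_\theta u$ decreases $|\Delta_u^+\setminus\Delta_{u'}^+|$. We prove (i) and (ii) by induction on this number.

(i) Choose $u'$ with $\xi\in\Sigma_{u'}$. We show that $\zeta$ can be chosen either equal to $\xi$ or negative at $u'$. This is clear for $u=u'$. Otherwise $\xi\ne\theta$, so $\xi$ is positive at $r_\theta u$. Let $\zeta_1$ be given by induction at this vertex. The root $-\theta$ is positive at $u'$ and differs from $\xi$, so $\zeta_1\ne-\theta$. If $\zeta_1$ is not adjacent to $-\theta$, then $\zeta_1\in\Sigma_u$ and we take $\zeta=\zeta_1$. If it is adjacent, then $\theta\lessdot\zeta_1$ and we take $\zeta=\theta$.

(ii) Let $\alpha\in\Sigma_u\cap\Sigma_{u'}$; then $\theta\ne\alpha$. If $\theta$ were adjacent to $\alpha$, then $\alpha+\theta\in\cE$, and $\alpha=(\alpha+\theta)+(-\theta)$ would be a sum of two roots positive at $u'$. So $\alpha$ stays simple at $r_\theta u$, and its coordinate is unchanged.

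(iii) The root $\xi$ is positive at every $u$ with $\alpha\in\Sigma_u$. Choose such a $u$ for which the finite set $\{\zeta\in\cI\cap\Delta_u^+\mid\zeta\le\xi\}$ is smallest, and take $\zeta$ as in (i). If $\zeta=\alpha$, we are done. If $\zeta$ is adjacent to $\alpha$, then $-\alpha\lessdot\zeta\le\xi$. Otherwise $\alpha$ is simple at $r_\zeta u$. Since $-\zeta\not\le\xi$, this contradicts the choice of $u$.

(iv) We have $\omega_\xi(\xi')\ge1$. The inequality $\xi'>-\xi$ would give $2\xi'\in P$, so $\xi'\ge\xi$ by (iii).
\end{proof}

\begin{defn}\label{deftri}
A {\em triangle} is a sum $b=\xi_1+\xi_2+\xi_3$ of elements of $\cI$ such that
\[
-\xi_1\lessdot\xi_2,\qquad -\xi_1<\xi_3,\qquad -\xi_2<\xi_3 .
\]
\end{defn}

Each $\xi_i+\xi_j$ with $i\ne j$ is a non-zero element of $\NN\cE$. Hence $2b\in\NN\cE$ and $b\in P$.

\subsection{Generators of $P$}
Number the elements $\alpha_1,\alpha_2,\dots$ of $\cI^+$ so that their heights do not decrease. Put $G_k:=\{\alpha_j\mid j>k\}$. Let $M_k\subset Q_v^+$ be the monoid generated by $G_k$, $\cE$ and the triangles. Then $M_0=Q_v^+$.

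\begin{lem}\label{absorb}
Let $\alpha=\alpha_k$. If $\beta\in M_k$ and $\omega_{-\alpha}(\beta)>0$, then $\beta+\alpha\in M_k$.
\end{lem}

\begin{proof}
Write $G,M,\omega$ for $G_k,M_k,\omega_{-\alpha}$. The set $G$ is closed upwards and contains every $\xi>\alpha$. We may assume that $\beta$ is not a sum of two non-zero elements of $M$.

Let $\beta=\xi_1+\xi_2+\xi_3$ be a triangle. Choose $i$ with $\omega(\xi_i)>0$, and recall that $\beta-\xi_i\in\NN\cE\setminus\{0\}$. By our assumption $\xi_i\notin G$. So Lemma~\ref{order}(iii) gives $\xi_i\ge-\alpha$, and $\beta+\alpha\in\NN\cE$.

Now let $\beta\in\cE\cup G$. Put $F:=G\cup\{\xi\in\cI\mid\xi>-\alpha\}$. This set is closed upwards. It contains no pair $\pm\xi$. Indeed, $G\subset\cI^+$; the inequalities $\pm\xi>-\alpha$ would give $\alpha>\mp\xi$; and $\xi\in G$, $-\xi>-\alpha$ would give $\htt\xi<\htt\alpha$.

Let $D(u)$ be the number of elements of $F$ which are negative at $u$. It is finite, since $G$ is positive at $v$, and the rest of $F$ is positive at any vertex where $-\alpha$ is simple. Choose $u$ with $\beta\in\Sigma_u$ and $D(u)$ minimal.

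{\em Case $D(u)=0$.} One of $\pm\alpha$ is positive at $u$, and by Lemma~\ref{order}(i) there is $\zeta\in\Sigma_u$ less than or equal to it. A strict inequality would give $-\zeta\in F$. So one of $\pm\alpha$ is simple at $u$. If $-\alpha\in\Sigma_u$, then $\omega(\beta)>0$ forces $\beta=-\alpha$, which is impossible. Thus $\alpha\in\Sigma_u$, and $\omega(\beta)>0$ means that $\beta$ is adjacent to $\alpha$. The root $\beta+\alpha$ is simple at $r_\alpha u$ and adjacent to $-\alpha$. Either it lies in $\cE$, or $\alpha\lessdot\beta+\alpha$ and it lies in $G$.

{\em Case $D(u)>0$.} Since $F$ is closed upwards, Lemma~\ref{order}(i) gives $\xi\in F$ with $-\xi\in\Sigma_u$. As $-\xi\notin F$, we have $\beta\ne-\xi$. For $u':=r_{-\xi}u$ one has $D(u')<D(u)$, so $\beta\notin\Sigma_{u'}$. Therefore $\beta=\xi+\xi'$, where $\xi,\xi'$ are adjacent elements of $\Sigma_{u'}$.

If $\xi'\in\cI\setminus F$, then $\beta$ is simple at $r_{\xi'}u'$ and $D(r_{\xi'}u')\le D(u')$, contrary to the choice of $u$. So $\xi'\in\cE\cup F$. By our assumption on $\beta$, the roots $\xi,\xi'$ do not both lie in $\cE\cup G$. If exactly one of them does not, then its sum with $\alpha$ lies in $\NN\cE$, so $\beta+\alpha\in M$. If neither does, then $\xi,\xi'>-\alpha$, and $\beta+\alpha=\xi+\xi'+\alpha$ is a triangle.
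\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
(i) Let $\gamma\in P\cap M_{k-1}$. Write $\gamma=\beta+j\alpha_k$ with $\beta\in M_k$ and $j\in\NN$. Since $\omega_{-\alpha_k}(\gamma)\ge0$, we have $\omega_{-\alpha_k}(\beta)\ge j$. Applying Lemma~\ref{absorb} $j$ times gives $\gamma\in M_k$. Hence $P\subset M_k$ for all $k$. For a given $\gamma$ and a suitable $k$, the set $G_k$ has no elements of height at most $\htt\gamma$. So $\gamma$ is a sum of elements of $\cE$ and triangles. That triangles are roots in the regular case is Lemma~\ref{triroot} below.

(ii) The intersection is closed and contains $\cE$. Conversely, let a linear function $\phi$ be non-negative on $\cE$. By Lemma~\ref{order}(i), $\cI^+\subset\Sigma_v+\NN\cE$, so $\phi$ is bounded below on $\cI^+$. For $\varepsilon>0$, Lemma~\ref{chamber} therefore applies to $\phi+\varepsilon\htt$ and shows that this function is non-negative on some $C(\Sigma_u)$. Letting $\varepsilon\to0$, we see that $\phi\ge0$ on the intersection.

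Part (iii) follows from (i) and \eqref{partition}. \qed

\section{Root strings}
In this section and the next, $\Sk(v)$ is regular.

\subsection{Finite-dimensional submodules}

\begin{lem}\label{findim}
Let $S\subset\Sigma_u$ be non-empty and connected, and let $\nu\in Q_u^+\setminus\ZZ S$. Assume that $\bigoplus_{\xi\in\nu+\ZZ S}\fg_\xi$ contains a finite-dimensional $\fg_S$-submodule $F\ne0$. Then for each $\alpha\in\supp_u\nu\setminus S$ there is a finite-dimensional $\fg_S$-module of highest weight $-\alpha$. If such an $\alpha$ is adjacent to an element of $S$, then $\dim\fg_S<\infty$.
\end{lem}

\begin{proof}
The module $F$ contains a non-zero vector killed by all $f_\beta$ with $\beta\in S$. By \ref{ideals}, $[f_\alpha,F]\ne0$ for some $\alpha\notin S$, and necessarily $\alpha\in\supp_u\nu$. The $\fg_S$-module $V$ generated by $f_\alpha$ has highest weight $-\alpha$. So $F':=[V,F]$ is a non-zero $\fg_S$-module whose weights have bounded above height at $u$.

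We claim that $\dim F'<\infty$. If $\nu-\alpha\notin\ZZ S$, this holds because $F'\subset\fn_u^+$. Otherwise $F'$ is an ideal of $\fg_S$. Then either $F'\subset\fh$, or $|S|=1$, or $F'$ contains all root spaces of $\fg_S$. In the last two cases $\dim\fg_S<\infty$.

The image of $V$ in $\operatorname{Hom}(F,F')$ is a finite-dimensional module of highest weight $-\alpha$. Repeating the argument for $F'$ and $\nu-\alpha$, we eventually treat every element of $\supp_u\nu\setminus S$.

If $\alpha$ is adjacent to $\beta\in S$, then $[e_\beta,f_\beta]$ acts non-trivially on the corresponding module. For $|S|\ge2$ the annihilator of this module therefore lies in $\fh$, by \ref{levi}. As it has finite codimension, $\dim\fg_S<\infty$. For $|S|=1$ this is automatic.
\end{proof}

\subsection{Partial coroots}
For each $\eta\in\cE$ fix a vertex $u(\eta)$ at which $\eta$ is simple, and let $x$ be its index there. Let $T\subset\Sigma_{u(\eta)}$ consist of $\eta$ and the simple roots whose index $y$ satisfies \eqref{integral} if $a_{xx}\ne0$, and satisfies $a_{xy}=0$ if $a_{xx}=0$. Put $Q(\eta):=\ZZ T$. Then $\eta$ is reflectable if and only if $Q(\eta)=Q$.

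Define $\eta^\vee:Q(\eta)\to\ZZ$ as follows. If $a_{xx}\ne0$, it is the restriction of the usual coroot, normalized by $\pr\eta{\eta^\vee}=2$. If $a_{xx}=0$, it is twice the $\eta$-coordinate. Put $s_\eta\nu:=\nu-\pr\nu{\eta^\vee}\eta$ for $\nu\in Q(\eta)$.

\begin{lem}\label{strings}
Let $\eta\in\cE$.
\begin{enumerate}
\item The map $s_\eta$ preserves $\Delta\cap Q(\eta)$ and the parity. If $\xi\in\Delta\cap Q(\eta)$ is not proportional to $\eta$, then $\{k\in\ZZ\mid\xi+k\eta\in\Delta\}$ is a finite interval with midpoint $-\pr\xi{\eta^\vee}/2$.
\item Let $\xi\in\Delta^+_{u(\eta)}$. If $[e_\eta,\fg_\xi]=0$, then $\xi\in Q(\eta)$ and $\pr\xi{\eta^\vee}\ge0$. In particular, $\xi\in Q(\eta)$ whenever $\xi+k\eta\notin\Delta$ for all large $k$.
\item If $\eta'\in\cE\cap Q(\eta)$ and $\eta'\ne\eta$, then $\pr{\eta'}{\eta^\vee}\le0$.
\item If $\eta^\vee$ vanishes on a subgroup $L\subset Q(\eta)$, then $\Delta\cap(\eta+L)$ is symmetric with respect to $\eta$.
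\item If $\eta'\in\cE\cap Q(\eta)$ and $\pr{\eta'}{\eta^\vee}=0$, then $\eta\in Q(\eta')$ and $\pr\eta{\eta'^\vee}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $a_{xx}\ne0$, then $\eta$ is reflectable in $\fg_T$, and (i) follows from the representation theory of $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$. If $a_{xx}=0$, then $\eta$ is an isolated vertex of $T$ and (i) is clear.

(ii) We may assume that $\xi\notin\ZZ\eta$. Then $\fg_\xi$ generates a finite-dimensional module over $\fg_{\{\eta\}}$. By Lemma~\ref{findim}, for each $\alpha\in\supp_{u(\eta)}\xi\setminus\{\eta\}$ this algebra has a finite-dimensional module of highest weight $-\alpha$. This means that $\alpha\in T$. (In the Heisenberg case, $[e_\eta,f_\eta]$ acts by a scalar and has zero trace.) The inequality holds because $\xi$ is a highest weight of a finite-dimensional module; it is trivial if $a_{xx}=0$. For the last assertion, apply this to the largest root of the form $\xi+k\eta$.

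(iii) Otherwise $s_\eta\eta'=\eta'-j\eta$ with $j>0$. This root is positive at $u(\eta)$ and has a negative coordinate at $u(\eta')$, so it lies in $\cI$. But, like $\eta'$, it is even or its double is a root. This contradicts \ref{isorefl}.

(iv) Apply $-s_\eta$.

(v) The vector $\eta-k\eta'$ is not a root for large $k$, since its coordinates at $u(\eta')$ have both signs. By (iv), the $\eta'$-string through $\eta$ is finite and symmetric. Now use (ii) and (i) for $\eta'$.
\end{proof}

\begin{lem}\label{triroot}
For a triangle $b=\xi_1+\xi_2+\xi_3$ and $\eta:=\xi_1+\xi_2\in\cE$ one has $[e_\eta,\fg_{\xi_3}]\ne0$. In particular, $b\in\Delta$.
\end{lem}

\begin{proof}
Write $2\xi_3+\eta=(\xi_1+\xi_3)+(\xi_2+\xi_3)=\sum_j\eta_j$ with $\eta_j\in\cE$. No $\eta_j$ equals $\eta$, since $2\xi_3\notin P$. It follows that $\xi_3$ is positive at $u(\eta)$. Suppose that $[e_\eta,\fg_{\xi_3}]=0$. By Lemma~\ref{strings}(ii), $\xi_3\in Q(\eta)$ and $\pr{\xi_3}{\eta^\vee}\ge0$. The $\eta_j$ have non-negative coordinates, so they also lie in $Q(\eta)$. Now Lemma~\ref{strings}(iii) gives $2\pr{\xi_3}{\eta^\vee}+2\le0$, a contradiction.
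\end{proof}

\subsection{Reflectable roots}\label{gcm}
Let $B\subset\cE$ be a finite set of reflectable roots. By Lemma~\ref{strings}, $(\pr{\eta'}{\eta^\vee})_{\eta,\eta'\in B}$ is a generalized Cartan matrix (cf.\ \cite{GK}, Section~3). The natural map from its root lattice to $Q$ commutes with the reflections, so it sends real roots to $\Delta$. For connected $B$ we use the following consequences of \cite{Kbook}, Theorem~4.3 and Proposition~4.9. In the affine case, $\delta_B\in\NN B$ denotes the image of the null root.

\begin{itemize}
\item[(a)] Let $\nu=\sum_{\eta\in B}c_\eta\eta$ with all $c_\eta>0$, and let $\pr\nu{\eta^\vee}\le0$ for all $\eta\in B$. Then $B$ is not of finite type. If $B$ is affine, then $\nu$ is proportional to $\delta_B$.
\item[(b)] If $B$ is not of finite type, then $\Delta\cap\ZZ B$ is infinite. Moreover, there is $K=\sum_{\eta\in B}k_\eta\eta^\vee$ with all $k_\eta>0$ such that the numbers $\pr\eta K$, $\eta\in B$, are all zero in the affine case and all negative in the indefinite case.
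\end{itemize}

\begin{prop}\label{affine}
Let $B$ be connected and not of finite type. Assume that some $\beta\in P^\circ$ satisfies $\pr\beta{\eta^\vee}\ge0$ for all $\eta\in B$. Then
\begin{enumerate}
\item $B$ is affine and $K$ vanishes on $Q$;
\item $\delta_B\in P^\circ$, and each $\eta\in\cE$ is reflectable with $\pr{\delta_B}{\eta^\vee}=0$;
\item each antidominant element of $P$ is proportional to $\delta_B$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{strings}(iii), $K\le0$ on $\cE$. It suffices to bound the height of those $\xi\in\cI^+$ for which $\pr\xi K>0$. Indeed, Lemma~\ref{chamber} then gives a vertex $u$ with $K\le0$ on $\Sigma_u$. Since $\beta\in P^\circ$ and $\pr\beta K\ge0$, we get $K=0$ on $Q$, and so $B$ is affine.

Put $H:=\max_{\eta\in B}\htt\eta$. Let $\xi\in\cI^+$ with $\htt\xi>H$, and let $\eta\in B$ satisfy $\pr\xi{\eta^\vee}>0$. Then $\xi-\eta$ is a root of positive height which is not in $P$. So it lies in $\cI^+$, and $\xi-\eta<\xi$ by Lemma~\ref{order}(iv). Being simple at $u(\eta)$, the root $\eta$ is not a sum of several elements of $\cE$. Hence $\xi-\eta\lessdot\xi$, that is, $\xi$ and $\eta-\xi$ are isotropic simple roots at one vertex. By \ref{isorefl}, neither $\xi+\eta$ nor $\xi-2\eta$ is a root. Thus $\pr\xi{\eta^\vee}=1$ and $s_\eta\xi=\xi-\eta$. Note that $\pr{s_\eta\xi}K\ge\pr\xi K$.

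Starting from $\xi\in\cI^+$ of large height with $\pr\xi K>0$, we thus obtain a long sequence $\xi_{i+1}=s_{\eta_i}\xi_i=\xi_i-\eta_i$ in $\cI^+$. The integers $n_\eta=\pr{\xi_i}{\eta^\vee}$ satisfy $n_\eta\le1$ and $\sum k_\eta n_\eta>0$. There are only finitely many such vectors $(n_\eta)_{\eta\in B}$. So if $\htt\xi$ is large enough, the same vector occurs for some $i<j$.

Take a weight $\lambda$ of the Kac-Moody algebra of $B$ with these values on the simple coroots. The same reflections carry $\lambda$ to $\lambda-\nu$, where $\nu\ne0$ is a sum of simple roots and vanishes on all simple coroots. Then $B$ is affine and $\nu$ is a multiple of the null root. The invariance of the bilinear form gives $(\lambda,\lambda)=(\lambda-\nu,\lambda-\nu)$, whence $(\lambda,\nu)=0$. So $\lambda$ has level zero, which contradicts $\sum k_\eta n_\eta>0$.

(ii) Let $\Delta(B)$ be the set of roots $\xi$ with $\pr\xi{\eta^\vee}\ne0$ for some $\eta\in B$. For each $\eta\in B$ there is an integer $c>0$ such that $\eta+c\delta_B$ comes from a real root of $B$ (\cite{Kbook}, Proposition~6.3). Its coroot differs from $\eta^\vee$ by a multiple of $K$. By (i), the product of the two reflections acts on $Q$ by $\nu\mapsto\nu-c\pr\nu{\eta^\vee}\delta_B$. Hence
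\begin{equation}\label{lines}
\text{for each $\xi\in\Delta(B)$ there is $m\ne0$ with }\ \xi+\ZZ m\delta_B\subset\Delta(B).
\end{equation}

The subalgebra generated by the spaces $\fg_\xi$, $\xi\in\Delta(B)$, is normalized by $\fh$ and by all other root spaces. So it is an ideal and contains all root spaces. In particular, $\Delta(B)$ spans $Q$.

The progression in \eqref{lines} contains both positive and negative roots at any vertex. Therefore a coordinate vanishing on $\delta_B$ vanishes on $\Delta(B)$, and hence on $Q$. This proves $\delta_B\in P^\circ$.

Let $\eta'\in\cE\setminus B$. From $\pr{\eta'}K=0$ and Lemma~\ref{strings}(iii) we get $\pr{\eta'}{\eta^\vee}=0$ for all $\eta\in B$. By Lemma~\ref{strings}(v), $\delta_B\in Q(\eta')$ and $\pr{\delta_B}{\eta'^\vee}=0$. As $\delta_B\in P^\circ$, this forces $Q(\eta')=Q$.

(iii) By Theorem~\ref{thmC}, a non-zero antidominant $\nu\in P$ is a positive combination of a finite subset of $\cE$. Let $B'$ be a connected component of this subset. By (a) it is not of finite type. By (ii), the hypothesis of the proposition holds for $B'$ with $\beta=\delta_B$. So $B'$ is affine, and by (a) it contributes to $\nu$ a multiple of $\delta_{B'}$. It remains to show that $\delta_{B'}$ is proportional to $\delta_B$.

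The root spaces for $\Delta(B)$ and those for $\Delta(B')$ generate two subalgebras, each containing all root spaces. So $[\fg_\xi,\fg_{\xi'}]\ne0$ for some $\xi\in\Delta(B)$ and $\xi'\in\Delta(B')$. One of $\xi$, $\xi'$, $\xi+\xi'$ then lies in $\Delta(B)\cap\Delta(B')$; call it $\zeta$. By \eqref{lines} and (ii),
\[
\zeta+\ZZ m\delta_B+\ZZ m'\delta_{B'}\subset\Delta\qquad\text{for some }m,m'\ne0.
\]
If $\delta_B$ and $\delta_{B'}$ were not proportional, this set would contain a vector with coordinates of both signs.
\end{proof}

\section{The set of roots}

\subsection{Roots which cannot be enlarged}

\begin{prop}\label{stuck}
Let $\mu\in P^\circ$ be antidominant. Assume that $\mu=\beta+\gamma$, where $\beta\in\Delta\cap P$ and $\gamma=\sum_{\eta\in R}c_\eta\eta$ with a finite non-empty $R\subset\cE$ and all $c_\eta>0$. Assume also that $[e_\eta,\fg_\beta]=0$ for all $\eta\in R$. Then $\gamma$ is proportional to $\mu$, and each $\eta\in\cE$ is reflectable with $\pr\mu{\eta^\vee}=0$.
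\end{prop}

\begin{proof}
By Lemma~\ref{strings}(ii),
\begin{equation}\label{dominant}
\beta\in Q(\eta),\qquad \pr\beta{\eta^\vee}\ge0\qquad\text{for all }\eta\in R.
\end{equation}

{\em Step 1: $\beta\in P^\circ$.} Choose $u\in\Sp(v)$ for which $S:=\supp_u\beta$ has the least cardinality, and put $L:=\ZZ S$. The set $S$ is connected. Suppose that $S\ne\Sigma_u$.

By minimality, $\beta$ has positive coordinates in any basis $S'$ of $L$ produced by Lemma~\ref{chamber}. Consequently:
\begin{itemize}
\item[$(*)$] a function $\phi$ as in Lemma~\ref{chamber} with $\phi(\beta)\le0$ vanishes on $L$.
\end{itemize}

Take $\eta\in R\setminus L$. Every coordinate at $u(\eta)$ satisfies the hypothesis of Lemma~\ref{chamber}. By \eqref{dominant} and $(*)$, the coordinates vanishing on $Q(\eta)$ vanish on $L$. So $L\subset Q(\eta)$.

The function $-\eta^\vee$ on $L$ also satisfies this hypothesis. It is non-negative on $\cE\cap L$ by Lemma~\ref{strings}(iii). If $\xi\in L\cap\Delta_u^+$ and $\pr\xi{\eta^\vee}>0$, then $\eta-\xi$ is a root. It lies in $Q_u^+$, because $\eta\in Q_u^+\setminus L$. So there are only finitely many such $\xi$. By \eqref{dominant} and $(*)$,
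\begin{equation}\label{orth}
\eta^\vee|_L=0\qquad\text{for all }\eta\in R\setminus L .
\end{equation}
By Lemma~\ref{strings}(iv), the set $\Delta\cap(\eta+L)$ is symmetric with respect to $\eta$. It is contained in $Q_u^+$, so it is finite.

Choose $\alpha\in\Sigma_u\setminus S$ adjacent to an element of $S$. Since $\mu\in P^\circ$, we have $\alpha\in\supp_u\eta$ for some $\eta\in R\setminus L$. Lemma~\ref{findim} now shows that $\Delta_S$ is finite.

By Theorem~\ref{thmC}, the vector $\mu':=\beta+\sum_{\eta\in R\cap L}c_\eta\eta$ is a positive combination of a finite non-empty set $B\subset\cE$, and clearly $B\subset L$. Take $\eta'\in B$. As $\Delta_S$ is finite, Lemma~\ref{strings}(ii) gives $B\subset Q(\eta')$. By \eqref{orth} and Lemma~\ref{strings}(v), each $\eta\in R\setminus L$ lies in $Q(\eta')$ and satisfies $\pr\eta{\eta'^\vee}=0$. Hence $\mu\in Q(\eta')$. Since $\mu\in P^\circ$, the root $\eta'$ is reflectable, and
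\[
\pr{\mu'}{\eta'^\vee}=\pr\mu{\eta'^\vee}\le0 .
\]
By (a) and (b) of \ref{gcm}, applied to a component of $B$, the set $\Delta_S$ is infinite. This contradiction completes Step~1.

{\em Step 2.} By Step 1 and \eqref{dominant}, each $\eta\in R$ is reflectable and $\pr\gamma{\eta^\vee}\le0$. Together with Lemma~\ref{strings}(iii), this shows that $\gamma\in P$ is antidominant. Let $B$ be a connected component of $R$. By \ref{gcm}(a) it is not of finite type. So Proposition~\ref{affine} applies to $B$ and $\beta$. It shows that $\mu$ and $\gamma$ are both proportional to $\delta_B$, and it gives the remaining assertions.
\end{proof}

\subsection{Moves}\label{moves}
For each triangle $b=\xi_1+\xi_2+\xi_3$ fix three $\lessdot$-chains, going from $-\xi_i$ to $\xi_j$ for $i<j$. Let $Z(b)\subset\cI$ consist of the terms of these chains and their negatives. Let $R(b)\subset\cE$ be the set of differences of consecutive terms. Then $b$ is a combination of all elements of $R(b)$ with positive coefficients.

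If $\zeta$ is a term of the chain from $-\xi_i$ to $\xi_j$, and $l$ is the third index, then
\[
b-\zeta=(\xi_j-\zeta)+(\xi_i+\xi_l),\qquad b+\zeta=(\zeta+\xi_i)+(\xi_j+\xi_l).
\]
Therefore
\begin{equation}\label{critical}
b\pm\zeta\in\NN R(b)\setminus\{0\}\qquad\text{for all }\zeta\in Z(b).
\end{equation}

A {\em decomposition} $d$ of $\gamma\in P$ is a presentation of $\gamma$ as a sum of elements of $\cE$ and triangles. Let $R(d)$ consist of the summands from $\cE$ together with the elements of $R(b)$ for all triangles $b$ in $d$. Given a root $\beta$ and a decomposition $d$, we allow two kinds of {\em moves}.
\begin{itemize}
\item[(M1)] If $\eta\in\cE$ is a summand of $d$ and $[e_\eta,\fg_\beta]\ne0$, replace $\beta$ by $\beta+\eta$ and delete $\eta$ from $d$.
\item[(M2)] If $b$ is a triangle in $d$, $\zeta\in Z(b)$ and $[e_\zeta,\fg_\beta]\ne0$, replace $\beta$ by $\beta+\zeta$, and replace $b$ in $d$ by elements of $R(b)$ with sum $b-\zeta$.
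\end{itemize}
A move keeps $\beta+\gamma$ fixed and does not enlarge $R(d)$. The new $\beta$ is a root if it is non-zero. Every sequence of moves is finite, and by \eqref{critical} only a move (M1) can make $d$ empty.

If no move is possible, then $[e_\eta,\fg_\beta]=0$ for all $\eta\in R(d)$, by \eqref{cover}. This is the situation of Proposition~\ref{stuck}, provided that $\beta\in P$ and $\gamma\ne0$.

\subsection{Proof of Theorem~\ref{thmB} (i)}
Let $\mu\in P^\circ$ be antidominant.

\subsubsection{}\label{procedure}
Choose a decomposition of $\mu$ with the least number $t$ of triangles. Remove one summand, taking a triangle if $t>0$, and call it $\beta$. It lies in $\Delta\cap P$, by Lemma~\ref{triroot} if it is a triangle. Starting from $\beta$ and the remaining summands, make moves as long as possible.

We claim that $\beta$ stays in $\Delta\cap P$. This is clear for (M1). After (M2), the vector $\beta+\zeta$ is non-zero and is positive wherever $\zeta$ is. So it is a root lying in $P$ or in $\cI$. In the latter case $\beta\in\NN\cE$ by Lemma~\ref{order}(iv). The current decomposition has fewer than $t$ triangles, so $\mu$ would then have a decomposition with fewer than $t$ triangles. This is impossible.

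If the process ends with $\gamma=0$, then $\mu\in\Delta$.

\subsubsection{}
Otherwise, by Proposition~\ref{stuck}, each $\eta\in\cE$ is reflectable and $\pr\mu{\eta^\vee}=0$. Let $\delta$ be the primitive vector of $Q$ on the ray through $\mu$. All its positive multiples are antidominant elements of $P^\circ$. Fix a decomposition $d$ of $\delta$ with the least number of triangles. We show by induction on $k\ge1$ that
\begin{equation}\label{ind}
[e_\eta,\fg_{k\delta-\eta}]\ne0\qquad\text{for some }\eta\in R(d).
\end{equation}
This gives $k\delta\in\Delta$ for all $k$, and in particular $\mu\in\Delta$.

For $k=1$, run the process \ref{procedure} for $\delta$ and $d$. If it ended with $\gamma\ne0$, Proposition~\ref{stuck} would give $\gamma\in\ZZ_{>0}\delta$. This is incompatible with $\delta-\gamma\in\Delta\cap P$. So the process ends with $\gamma=0$, and its last move gives \eqref{ind}. If there were no moves, then $\delta$ is a triangle, since $\pr\delta{\eta^\vee}=0$ excludes $\delta\in\cE$. In this case \eqref{ind} is Lemma~\ref{triroot}.

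Assume \eqref{ind} for $k$. In a finite-dimensional module over $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$, a non-zero vector of weight zero in the image of $e_\eta$ is not killed by $e_\eta$. Hence $[e_\eta,\fg_{k\delta}]\ne0$, so at least one move is possible for the root $k\delta$ and the decomposition $d$. Make moves as long as possible.

At each stage, $2\delta-\gamma$ is obtained from $\delta$ by adding elements of $\cE$ and at most one element of $Z(b)$ for each triangle $b$ of $d$. By \eqref{critical}, $2\delta-\gamma\in P\setminus\{0\}$. Therefore
\[
\beta=(k-1)\delta+(2\delta-\gamma)\in\Delta\cap P .
\]
Suppose that we end with $\gamma\ne0$. Proposition~\ref{stuck}, applied to $(k+1)\delta$, gives $\gamma\in\ZZ_{>0}\delta$. Since $2\delta-\gamma\in P\setminus\{0\}$, we get $\gamma=\delta$. But the final decomposition either has fewer triangles than $d$ or is a proper subsum of $d$, and both are impossible. So we end with $\gamma=0$, and the last move gives \eqref{ind} for $k+1$. \qed

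\subsection{Proof of Theorem~\ref{thmB} (ii)}
The set $Q^\circ$ is $W$-stable and lies in $P^\circ$. An element of least height in a $W$-orbit in $Q^\circ$ is antidominant. So $Q^\circ\subset\Delta$ by (i).

Conversely, let $\xi\in\Delta_v^+$ lie in none of the sets $\Delta_S$ in the theorem. Supports of roots are connected, so $\xi$ has full support at every vertex of $\Sk(v)$. A reflexion changes only one coordinate and $|X|\ge2$, so $\xi$ stays positive along every path. Thus $\xi\in Q^\circ$. The three parts of the union are clearly disjoint. \qed

\subsection{The Kac-Moody case}
Recall that a root is {\em imaginary} if it is not proportional to an element of any $\Sigma_u$, $u\in\Sk(v)$.

\begin{cor}[cf.\ \cite{GK}, 0.4.4]\label{corKM}
For a Kac-Moody superalgebra, the positive imaginary roots are the non-zero $\mu\in\bigcap_{u\in\Sk(v)}Q_u^+$ such that $\supp_u\mu$ is connected for every $u\in\Sk(v)$.
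\end{cor}

\begin{proof}
By (R), a root is imaginary exactly when it has the same sign at all vertices. So positive imaginary roots have the stated properties. Conversely, given $\mu$, choose $u$ with $S=\supp_u\mu$ of least cardinality. By (R), $|S|\ge2$, and every reflexion of the datum restricted to $S$ comes from a reflexion in $\Sk(v)$. Hence $\mu$ lies in the set $Q^\circ$ of this datum, and Theorem~\ref{thmB} applies.
\end{proof}

\begin{rem}
In \cite{GK}, 0.4.4, the support is taken at $v$ only, and this is not enough. Take a Kac-Moody algebra whose diagram consists of two affine diagrams, with null roots $\delta_1,\delta_2$, joined through one more simple root $\alpha$. Then $s_\alpha(\delta_1+\delta_2)$ lies in all $Q_u^+$ and has connected support at $v$, but it is not a root.
\end{rem}

\section{Examples}

\subsection{Supports do not suffice}\label{exLevi}
Take $p=\bar0$ and
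\[
A=\begin{pmatrix}2&-1&1\\-1&2&1\\1&1&2\end{pmatrix}.
\]
No index is reflectable, so $\Sk(v)=\{v\}$. By Theorem~\ref{thmB}, every vector with three positive coordinates is a root. The vector $2\alpha_1+\alpha_2$ has connected support, but it is not a root, since the restricted datum is of type $A_2$. So Corollary~\ref{corKM} fails without (R).

\subsection{A diagram which is not strongly connected}\label{exweak}
Take $p=\bar0$ and $A=\left(\begin{smallmatrix}2&1\\0&0\end{smallmatrix}\right)$. The component $\Sk(v)=\{v\}$ is admissible. Let $V$ be the span of the non-zero vectors $(\ad e_1)^ke_2$, $k\in\NN$. Then $[f_2,V]$ is central, so $f_2$ kills $[V,V]$. The first statement of \ref{ideals}, which needs no connectedness, gives $[V,V]=0$. Thus
\[
\Delta_v^+=\{\alpha_1\}\cup\{\alpha_2+k\alpha_1\mid k\in\NN\}.
\]
Each pair $\{\alpha_2+(k+1)\alpha_1,\,-\alpha_2-k\alpha_1\}$ is a root basis, and $\alpha_1+2\alpha_2\in Q^\circ$ is not a root. So the conclusions of Theorems~\ref{thmA} and~\ref{thmB} both fail.

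\subsection{A cone $C(\cE)$ which is not closed}\label{exwild}
Let $X=X_0\coprod X_1$ with $|X_0|=|X_1|=4$, and let $p=\bar1$. Take $A=\left(\begin{smallmatrix}0&Y\\Y&0\end{smallmatrix}\right)$, where $Y$ has $-3$ on the diagonal and $1$ elsewhere. Since $A$ is symmetric, the Cartan matrix at each vertex is the Gram matrix of the simple roots. The sums $\sigma_i:=\sum_{x\in X_i}\alpha_x$ lie in the radical of the form on $Q$.

Reflect at the four indices of $X_0$. This replaces $\alpha_x$ by $-\alpha_x$ for $x\in X_0$, and $\alpha_y$ by $\alpha_y+\sigma_0$ for $y\in X_1$. The new datum is $(-A,p)$. Reflecting next at the indices of $X_1$, we return to the datum $(A,p)$. The corresponding linear map $g$ therefore preserves $\cE$, and
\[
g\sigma_0=15\sigma_0+4\sigma_1,\qquad g\sigma_1=-4\sigma_0-\sigma_1 .
\]
Its eigenvalues on this plane are $\lambda^{\pm1}$ with $\lambda=7+4\sqrt3$.

The vector $\sigma_0+\sigma_1$ is a sum of four elements $\alpha_x+\alpha_y$ of $\cE$. So the non-zero vector $\rho:=\lim_{k\to\infty}\lambda^{-k}g^k(\sigma_0+\sigma_1)$ lies in the closure of $C(\cE)$. If $\rho=\sum c_j\eta_j$ with $c_j>0$ and $\eta_j\in\cE$, then $\htt(g^{-k}\rho)\ge\sum c_j$ for all $k$. But $g^{-k}\rho=\lambda^{-k}\rho$ tends to zero. Hence $\rho\notin C(\cE)$.

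\end{document}
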